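\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pe}{P\!e}
\newcommand{\PP}{{\bf P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\F}{{\cal F}}
\newenvironment{proof}{\noindent{\em Proof.}\ }{\hfill$\square$\medskip}

\begin{document}

\title{Dissipation statistics of a passive scalar in a multidimensional
smooth flow at finite Peclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tail of the distribution of the dissipation
$\varepsilon=\kappa(\nabla\theta)^2$ of a passive scalar in the
Batchelor-Kraichnan flow, in dimension $d\ge3$, at large but finite Peclet
number $\Pe$. The tail found by Gamba and Kolokolov for $\Pe=\infty$ holds,
prefactor included, up to an explicit threshold proportional to
$(\ln\Pe)^3$, and fails beyond it. We obtain $\ln\PP\{\varepsilon>x\}$ with
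exact constants for all $1\ll x\ll\Pe^6$. Above the threshold the tail
crosses over to a second, steeper stretched exponential with the same
exponent $1/3$. The power $6$ cannot be increased.
\end{abstract}

\begin{center}
{\footnotesize turbulence; intermittency; large deviations}
\end{center}

\section{Introduction}

The dissipation $\varepsilon$ of a scalar mixed by a random flow is strongly
intermittent, and the frequency of its intense bursts is described by the
tail of its distribution. This tail can be studied analytically when the
velocity is smooth in space \cite{batchelor} and white in time
\cite{kraichnan}; see \cite{fgv} for a review.

A time-separation method for this problem was introduced in a
one-dimensional setting in \cite{ckv}. It was applied to planar flows by
Chertkov, Falkovich and Kolokolov \cite{cfk} and to arbitrary dimension $d$
by Gamba and Kolokolov \cite{gk}. These works give the distribution of
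$\varepsilon$ at infinite Peclet number, with a tail
$\exp(-{\rm const}\cdot\varepsilon^{1/3})$. The exponent was interpreted in
\cite{cfk,balf,bfoux} as the joint effect of a large scalar fluctuation and
an unusually small diffusive scale.

The limit $\Pe\to\infty$ is not uniform in $\varepsilon$. Gamba and Kolokolov
estimated that their result applies for
$\varepsilon\lesssim\langle\varepsilon\rangle\ln\Pe$. They expected a
modification at larger values, due to the subleading Lyapunov exponents, and
left it undetermined. An effect of this kind is known for the scalar itself.
Bernard, Gaw\c{e}dzki and Kupiainen \cite{bgk} showed that its far tail is
governed by the second of the two energies
\begin{equation}\label{Epm}
E_-=\frac{d(d-1)}8,\qquad E_+=\frac{d(d^2-1)}{24},
\end{equation}
whereas the leading exponent alone gives the first. The two differ when
$d\ge3$. The whole distribution of the scalar was then obtained in
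\cite{kls}.

In this paper we solve the corresponding problem for the dissipation. We
prove that for $d\ge3$ and $1\ll x\ll\Pe^6$
\begin{equation}\label{intro}
-\ln\PP\{\varepsilon>x\}\simeq\max_{E_-\le E\le E_+}
\left[3\left(\frac{d\,\gamma(E)\,x}{2(d-1)}\right)^{1/3}-\psi(E)\ln\Pe\right].
\end{equation}
Here $\gamma(E)$ is the coupling at which a one-dimensional potential well,
fixed by the pumping, has binding energy $E$. The function $\psi$ depends
only on the dimension; for $d=3$ it is $1-2\sqrt{1-E}$. The tail of
\cite{gk} corresponds to $E=E_-$. We also prove that the ratio of the true
tail to that of \cite{gk} tends to one below an explicit threshold
$x_c\propto(\ln\Pe)^3$, and to zero above it.

The plan of the paper is the following.

In Sec.~\ref{statement} we describe the model and recall the distribution at
infinite Peclet number.

In Sec.~\ref{timesep} we express time separation as a pair of inequalities
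valid at every $\Pe$.

In Secs.~\ref{large} and \ref{small} we estimate the large-times and the
small-times averages, each from above and from below.

In Sec.~\ref{resulting} we assemble these estimates into two theorems, which
are discussed in Sec.~\ref{discussion}. The appendices contain two estimates
for triangular matrices and the comparison of the tails below the threshold.

\section{Statement of the problem}\label{statement}

In the comoving frame the scalar obeys
\[
(\partial_t+\sigma(t){\bf r}\cdot\nabla-\kappa\triangle)\theta=\phi,
\]
with zero data at $t=-\infty$. The pumping and the strain are independent
centred Gaussian processes with
\begin{align*}
\langle\phi(t,{\bf r})\phi(t',{\bf r}')\rangle
&=\chi(|{\bf r}-{\bf r}'|)\,\delta(t-t'),\\
\langle\sigma_{ij}(t)\sigma_{kl}(t')\rangle
&={\frak D}\,[(d+1)\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}
-\delta_{ij}\delta_{kl}]\,\delta(t-t').
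\end{align*}
We fix $d\ge3$ and a nonzero isotropic covariance $\chi$ of Schwartz class,
with scale $L$ and spectral measure $\dd\nu=\chi_k\,\dd^dk/(2\pi)^d$. The
Peclet number is defined by $\Pe^2={\frak D}L^2/2\kappa$. We use units in
which $L=1$ and $d{\frak D}=1$, and put
\[
\ell=-\tfrac12\ln2\kappa=\ln\Pe+\tfrac12\ln d .
\]
We assume $\ell\ge0$. Positive constants $c,C$ may change from line to line,
but never depend on $\Pe$ or on the level $x$.

Let $W(t)$ solve $\dot W=\sigma W$, $W(0)=1$, in the Stratonovich sense. Write
it as a rotation times an upper triangular matrix $B(t)$ with diagonal
entries $e^{\rho_j(t)}$, and put $B(t,u)=B(t)B(u)^{-1}$. For a given strain,
$\sqrt\kappa\,\nabla\theta$ at the origin is a centred Gaussian vector.
Integration along characteristics \cite{cfk,gk} gives for the variance of its
first component, in law,
\begin{equation}\label{Q}
\begin{split}
Q&=\kappa\int_0^\infty\dd t\;e^{2\rho_1(t)}\int\dd\nu\,k_1^2\,
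e^{-k\cdot\Lambda(t)k},\\
\Lambda(t)&=2\kappa\int_0^tB(t,u)B(t,u)^{\rm T}\dd u .
\end{split}
\end{equation}
By isotropy, the characteristic function of $\sqrt\kappa\,\nabla\theta$ at
${\bf m}$ is $\langle e^{-m^2Q/2}\rangle$. We may therefore set
\[
\varepsilon=2zQ,
\]
where $z$ is independent of the strain and has density
$z^{d/2-1}e^{-z}/\Gamma(d/2)$.

The law of $B$ is known \cite{gk,kls}. The vector $\rho$ is a standard
Brownian motion in the space ${\frak a}=\{a\in{\mathbb R}^d:\sum a_j=0\}$,
with drift $\lambda_j=(d+1-2j)/2$. The rows $B_i$ of $B(t,u)$ satisfy
\begin{equation}\label{rows}
\dd(e^{-\rho_i}B_i)=\sqrt2\,e^{-\rho_i}\sum_{j>i}B_j\,\dd\beta_{ij},
\end{equation}
where the $\beta_{ij}$ are standard Brownian motions, independent of each
other and of $\rho$. We denote by $\F_t$ the history up to time $t$. Let us
split
\[
\rho=\rho_1\omega+\rho',\qquad\lambda=\lambda_1\omega+\lambda',\qquad
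\omega=\Big(1,\frac{-1}{d-1},\dots,\frac{-1}{d-1}\Big).
\]
Then $\rho'$ lies in ${\frak a}'=\{b\in{\frak a}:b_1=0\}$ and is independent
of $\rho_1$. The variance of $\rho_1$ per unit time is
\[
s^2=|\omega|^{-2}=\frac{d-1}d,
\]
and the energies (\ref{Epm}) are $E_-=\lambda_1^2/2s^2$ and
$E_+=|\lambda|^2/2=E_-+|\lambda'|^2/2$.

For every unit vector $v$, the processes $\ln|Wv|$ and $\ln|W^{-1,\rm T}v|$
have the law of $\rho_1$. Hence the suprema of $\ln\|B^{\pm1}\|$ over a unit
time interval have Gaussian tails.

The subscript $\perp$ denotes the block with indices $2,\dots,d$. The
variable $\mu(t)=e^{-2\rho_1}\Lambda_{11}/2\kappa$ obeys, by (\ref{rows}),
\begin{equation}\label{mu}
\dd\mu=h\,\dd t+\frac{\sqrt2}\kappa\,e^{-2\rho_1}
\sum_{j>1}\Lambda_{1j}\,\dd\beta_{1j},\qquad
h=e^{-2\rho_1}\Big(1+\frac{\Tr\Lambda_\perp}\kappa\Big).
\end{equation}
Since $\Lambda_{1j}^2\le\Lambda_{11}\Lambda_{jj}$, the variance rate of the
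martingale term is at most $4\mu h$.

The pumping enters the results through the potential
\begin{equation}\label{U}
U(X)=\int\dd\nu\;e^{2X}k_1^2\exp(-e^{2X}k_1^2).
\end{equation}
It is positive and satisfies $U+|U'|\le Ce^{-|X|}$. Consider the ground state
problem
\begin{equation}\label{schr}
\tfrac12s^2f''+\gamma Uf=Ef,\qquad f>0,\qquad\int f^2\,\dd X=1 .
\end{equation}
By the standard theory of one-dimensional wells \cite{rs}, it has a unique
solution for each $\gamma>0$, and $f$ lies between two positive multiples of
$e^{-\sqrt{2E}|X|/s}$. The map $\gamma\mapsto E$ is an analytic, convex,
increasing bijection of $(0,\infty)$, with derivative $\int Uf^2$. Its
inverse is denoted by $\gamma(E)$, and $\gamma'=\dd\gamma/\dd E$.

The distribution computed in \cite{gk} is that of a product of three
independent factors,
\begin{equation}\label{limit}
\varepsilon_\infty=\frac{zA_\infty}{\mu_\infty},\qquad
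A_\infty=\int U(X(t))\,\dd t .
\end{equation}
Here $X$ is a Brownian motion with the drift and variance of $\rho_1$,
started from $-\infty$, and $\mu_\infty$ has the limiting law of $\mu(t)$. We
use the result of \cite{gk} that $1/\mu_\infty$ is the square of a centred
Gaussian variable of variance $s^2$. Our problem is to find
$\PP\{\varepsilon>x\}$ when $x$ grows together with $\Pe$, and to compare it
with $\PP\{\varepsilon_\infty>x\}$.

\section{Time separation}\label{timesep}

For the upper bound we separate the times at $t=1$. Let $Q_0$ be the
contribution of $t\le1$ to (\ref{Q}), and put
\[
H=\|I^{-1}\|,\qquad I=\int_0^1B^{-1}B^{-1,\rm T}\,\dd u .
\]
For $t\ge1$ we have $\Lambda\ge(2\kappa/H)BB^{\rm T}$ as quadratic forms.
Since $B$ is triangular, this gives
\begin{equation}\label{X}
\mu(t)\ge\frac1H,\qquad k\cdot\Lambda k\ge e^{2X}k_1^2,\qquad
\hbox{where }X=\rho_1-\ell-\tfrac12\ln H .
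\end{equation}
The integrand of $2Q$ equals $H\int\dd\nu\,e^{2X}k_1^2e^{-k\cdot\Lambda k}$.
By (\ref{X}) it is at most $HU(X)$. It is also at most
\begin{equation}\label{damp}
H\int\dd\nu\,(k\cdot\Lambda k)\,e^{-k\cdot\Lambda k}\le CH\|\Lambda\|^{-1/2},
\end{equation}
because the one-dimensional marginals of $\nu$ have a bounded density.
Therefore
\begin{equation}\label{sepup}
2Q\le2Q_0+H\int_1^\infty\min\{U(X),\,C\|\Lambda\|^{-1/2}\}\,\dd t .
\end{equation}
Dissipation is thus produced only while $X$ is near zero and no axis of the
ellipsoid $\Lambda$ is much longer than the pumping scale.

For the lower bound we separate at a stopping time $t_1$. Put
$G(t,u)=B(t_1+t,t_1+u)$, so that
\[
\Lambda(t_1+t)=G(t,0)\Lambda(t_1)G(t,0)^{\rm T}
+2\kappa\int_0^tG(t,u)G(t,u)^{\rm T}\dd u .
\]
The triangle inequality gives
\begin{equation}\label{seplow}
\sqrt{k\cdot\Lambda(t_1+t)k}\le\sqrt{\Lambda_{11}(t_1)}\;
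e^{\rho_1(t_1+t)-\rho_1(t_1)}|k_1|+\eta(t)|k|,
\end{equation}
where
\begin{equation}\label{eta}
\eta(t)^2=2\,\Tr\Lambda_\perp(t_1)\,\|G(t,0)\|^2
+4\kappa\int_0^t\|G(t,u)\|^2\dd u .
\end{equation}

Below, $n$ is a large parameter, which will be $x^{1/3}$, and $R=n^{2/3}$. An
event is called {\em negligible} if its probability is $O(e^{-Kn})$ for every
$K$.

\section{Large-times averaging}\label{large}

We start with three facts about a Brownian motion $X$ of drift $\lambda_1$
and variance $s^2$. They belong to the standard theory of occupation times;
see \cite{dv} and, for the case with drift, \cite{nt}.

First, $\int e^{-|X|/2}\dd t$ has an exponential tail, uniformly in the
starting point. Indeed its mean is uniformly bounded, so by the Markov
property its $m$-th moment is at most $m!\,C^m$.

Second, by (\ref{schr}) and It\^o's formula,
\begin{equation}\label{M}
M_t=e^{-dX(t)/2}f(X(t))
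\exp\Big[\gamma(E)\int_0^tU(X)\,\dd u-(E-E_-)t\Big]
\end{equation}
is a positive martingale. Under the measure with density $M_t/M_0$, the drift
of $X$ is the bounded function $s^2f'/f$.

Third, let $X(0)=0$ and $E,\delta>0$. Then there is $r$ such that for all
large $T$
\begin{equation}\label{hold}
\PP\Big\{\sup_{t\le T}|X|<r,\ \int_0^TU\,\dd t\ge\frac{(1-\delta)T}{\gamma'}\Big\}
\ge e^{-T(\gamma/\gamma'-E+E_-+\delta)} .
\end{equation}
To see this, keep $\gamma$ and replace $f,E$ in (\ref{M}) by the Dirichlet
ground state $f_r,E_r$ on $(-r,r)$. Under the new measure $X$ stays in this
interval and is ergodic with density $f_r^2$. Moreover
$M_T/M_0\le C\exp[\gamma\int U\dd t-(E_r-E_-)T]$. As $r\to\infty$ we have
$E_r\to E$ for every $\gamma$. By convexity the derivatives converge too, so
$\int Uf_r^2\to1/\gamma'$. This proves (\ref{hold}).

We now take the other axes into account. Let $\ell a$ be the displacement of
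$\rho$ while $\rho_1$ rises to $\ell$, and let $\ell b$ be its displacement
during a further time $\tau\ell$ in which $\rho_1$ stays there. The
admissible displacements form the compact polytope
\[
{\cal K}=\{(a,b)\in{\frak a}\times{\frak a}':\ a_1=1,\quad
a_j+b_j\le1\ \hbox{ and }\ b_j\le1\ \hbox{ for }j\ge2\}.
\]
The condition $b_j\le1$ is due to diffusion. An axis that contracts in the
first stage stops at the diffusive scale and grows again from there.
Balkovsky and Fouxon \cite{bfoux} pointed out the importance of this effect
for the decay of the scalar in $d=3$. Define
\begin{align}
J(\tau)&=\min_{\cal K}\Big[\,|\lambda||a|-\lambda\cdot a
+\frac{|b-\tau\lambda|^2}{2\tau}\Big],\label{J}\\
\psi(E)&=\sup_{\tau>0}\,[E\tau-J(\tau)].\nonumber
\end{align}
The function $J$ is convex, since it is a partial minimum of a jointly convex
function. Taking the supremum over $\tau$ first, we find $\psi=\infty$ for
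$E>E_+$, and
\begin{equation}\label{psi}
\psi(E)=\max_{\cal K}\Big[\lambda\cdot(a+b)-|\lambda||a|
-\sqrt{2(E_+-E)}\;|b|\Big],\qquad E\le E_+ .
\end{equation}

We have $|b-\tau\lambda|^2/2\tau=E_-\tau+|b-\tau\lambda'|^2/2\tau$. Hence
$J(\tau)\ge E_-\tau$, with equality exactly when
$(\lambda/\lambda_1,\tau\lambda')\in{\cal K}$, that is, when
\begin{equation}\label{tauc}
\tau\le\tau_c=\frac1{\lambda_1\lambda'_2}=\frac4{(d-1)(d-2)} .
\end{equation}
So $\psi=0$ for $E\le E_-$, and the right derivative of $\psi$ at $E_-$ is
$\tau_c$.

\begin{lemma}\label{lemup}
Let $X$ be as in (\ref{X}). Let $A$ be the integral of $U(X)$ over the times
$t\ge1$ at which $|X|\le R$ and $\|\Lambda\|\le e^{2R}$. There is an event
${\cal G}$ with negligible complement such that, for fixed $E\in[E_-,E_+]$
and all $y>\max U$,
\[
\PP\{A\ge y,\ {\cal G}\mid\F_1\}\le\exp[-\gamma(E)y+\ell\psi(E)+CR].
\]
\end{lemma}

\begin{proof}
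The problem (\ref{psi}) is concave with linear constraints, so it has
Lagrange multipliers. Thus there are $\alpha,\xi\in{\mathbb R}^d$, with
$\xi_1=0$ and $\alpha_j,\xi_j\ge0$ for $j\ge2$, such that
\[
(\lambda-\alpha)\cdot a-|\lambda||a|+(\lambda-\alpha-\xi)\cdot b
-\sqrt{2(E_+-E)}\,|b|+\sum_j(\alpha_j+\xi_j)\le\psi(E)
\]
on the whole of ${\frak a}\times{\frak a}'$. Let $\Pi,\Pi'$ be the orthogonal
projections on these two spaces. By homogeneity in $a$ and $b$,
\[
\sum_j(\alpha_j+\xi_j)\le\psi(E),\qquad|\lambda-\Pi\alpha|\le|\lambda|,\qquad
|\lambda'-\Pi'(\alpha+\xi)|^2\le2(E_+-E).
\]
The last two inequalities say that $e^{-\alpha\cdot\rho(t)}$ and
$e^{(E-E_-)t-(\alpha+\xi)\cdot\rho'(t)}$ are supermartingales.

Let $t_1$ be the first time $t\ge1$ with $|X|\le R$. Let $t_2$ be the time at
which the integral defining $A$ reaches $y$, so that $t_2\ge t_1+1$. Write
$\Delta$ for increments between $t_1$ and $t_2$, and set
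\[
Z=e^{-\alpha\cdot(\rho(t_1)-\rho(1))}\;
e^{(E-E_-)\Delta t-(\alpha+\xi)\cdot\Delta\rho'}\;\frac{M_{t_2}}{M_{t_1}} .
\]
Since $\rho_1$ and $\rho'$ are independent, optional stopping gives
$\langle Z\,1_{t_2<\infty}\mid\F_1\rangle\le1$.

Let ${\cal G}$ be the event that $|\ln H|\le R$ and that $\rho$ oscillates by
at most $R$ on $[0,1]$ and, if $t_1<\infty$, on $[t_1,t_1+1]$. Its complement
has probability $O(e^{-cR^2})$. On ${\cal G}\cap\{t_2<\infty\}$ we have
$\rho_1=\ell+O(R)$ at both $t_1$ and $t_2$. Also
\[
e^{2R}\ge\Lambda_{jj}(t_2)\ge
e^{-2\ell}\int_0^{t_2}e^{2(\rho_j(t_2)-\rho_j(u))}\dd u .
\]
Restricting this integral to $[0,1]$ gives $\rho_j(t_2)\le\ell+2R$.
Restricting it to $[t_1,t_1+1]$ gives $\Delta\rho_j\le\ell+2R$. Therefore
\[
\ln Z\ge\gamma y-\alpha\cdot\rho(t_2)-\xi\cdot\Delta\rho-CR
\ge\gamma y-\ell\psi(E)-CR,
\]
and Markov's inequality completes the proof.
\end{proof}

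For the converse we need to know that a minimiser $(a,b)$ in (\ref{J}) is
ordered. We have $|\lambda||a|-\lambda\cdot a=\min_{u>0}|a-u\lambda|^2/2u$,
with the minimum at $\tau_1=|a|/|\lambda|$. So the same pair minimises
$|a-\tau_1\lambda|^2/\tau_1+|b-\tau\lambda|^2/\tau$ on ${\cal K}$, with
$\tau_1$ held fixed. Introduce multipliers $c_1,c_2$ for the two zero-sum
conditions. For $j\ge2$, the point $(a_j,b_j)$ is then the projection of
$(\tau_1(\lambda_j+c_1),\,\tau(\lambda_j+c_2))$ on the wedge
$\{a+b\le1,\ b\le1\}$, in the metric $\dd a^2/\tau_1+\dd b^2/\tau$.

When $\lambda_j$ increases, this projection moves with velocity
$(\tau_1,\tau)$ inside the wedge and with velocity $(\tau_1,0)$ on the edge
$b=1$. It is at rest at the vertex and on the other edge, to which
$(\tau_1,\tau)$ is normal. Hence $a_2$ and $b_2$ are the largest of the
components with $j\ge2$. In particular $b_2\ge0$, and
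\[
q+b_2\le1,\qquad\hbox{where }q=\max(a_2,0).
\]

Now take a sequence along which $\ell,n\to\infty$ and $\kappa n\to0$. Let $N$
and $T$ be fixed positive multiples of $n$, and suppose
$T/\ell\to\tau\in[0,\infty]$. Fix a small $\delta>0$ and choose $(a,b)$ as
follows:
\begin{itemize}
\item[(i)] if $\tau=0$, take $a=\lambda/\lambda_1$ and $b=T\lambda'/\ell$;
\item[(ii)] if $0<\tau<\infty$, take $1-\delta$ times a minimiser in
(\ref{J}), plus $\delta(\omega,0)$;
\item[(iii)] if $\tau=\infty$, take $a=\lambda/\lambda_1$ and $b=0$.
\end{itemize}
In all three cases $\limsup(q+b_2)<1$. From now on, in the lower bound, $t_1$
is the first time at which $\rho_1=\ell+\frac12\ln N$.

\begin{lemma}\label{lemlow}
Fix $E>0$ and suppose that
\begin{equation}\label{arrive}
\Lambda_{11}(t_1)=1+o(1),\qquad
\Tr\Lambda_\perp(t_1)\le e^{-2(1-q)\ell+o(\ell)} .
\end{equation}
Then
\[
\PP\Big\{2Q\ge(1-2\delta)\frac{NT}{\gamma'}\Bigm|\F_{t_1}\Big\}\ge
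\exp\Big[-\frac{\gamma T}{\gamma'}+ET-\frac{|\ell b-T\lambda|^2}{2T}
-O(\delta)n\Big].
\]
\end{lemma}

\begin{proof}
Impose the event (\ref{hold}) on $X(t)=\rho_1(t_1+t)-\rho_1(t_1)$. By
(\ref{seplow}), the integrand of $2Q$ at time $t_1+t$ is then at least
$N[U(X)-C\eta(t)-o(1)]$ for $t\le T$. It remains to make the time average of
$\eta$ tend to zero, with a probability at least
$\exp[-|\ell b-T\lambda'|^2/2T-O(\delta)n]$.

In cases (i) and (ii), require the increment of $\rho'$ to stay within
$T^{2/3}$ of $\ell bt/T$. By the Cameron-Martin formula this event has the
required probability. On it, every increment of every $\rho_j$ over a time
$u$ is at most $\ell b_2u/T+o(\ell)$. The moment bound (\ref{moment}) of
Appendix~\ref{appA} and (\ref{eta}) give
\[
\langle\eta(t)^2\mid\rho,\F_{t_1}\rangle\le
e^{-2(1-q-b_2)\ell+o(\ell)}\to0,
\]
uniformly in $t\le T$. By Markov's inequality, the time average of $\eta$ is
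$o(1)$ with conditional probability at least $1/2$.

In case (iii), require the increment of $\rho'$ to stay in a large fixed
ball. This has probability at least $\exp[-T(|\lambda'|^2/2+\delta)]$. By the
confinement bound (\ref{confine}), a further factor $ce^{-\delta T}$ keeps all
the matrices $G(t,u)$ bounded by a constant. Then
$\eta^2\le C(\Tr\Lambda_\perp(t_1)+\kappa T)\to0$.
\end{proof}

\section{Small-times averaging}\label{small}

We first show that $H$ obeys the same exponential tail bound as
$1/\mu_\infty$.

\begin{lemma}\label{lemH}
For $y\ge1$,
\[
\PP\{H>y\}\le\exp\Big(-\frac y{2s^2}+Cy^{2/3}\Big),\qquad
\PP\{Q_0>y\}\le Ce^{-cy}.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $v$. The process $Y=|W^{-1,\rm T}v|$ starts at $1$ and has a
positive drift. Its martingale part has quadratic variation
$s^2\int Y^2\dd t$. If $v\cdot Iv=\int_0^1Y^2\dd t\le u<1$, then $Y$ reaches
$\sqrt u$. The martingale part must then reach $\sqrt u-1$ with quadratic
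variation at most $s^2u$. Hence
\[
\PP\{v\cdot Iv\le u\}\le\exp[-(1-\sqrt u)^2/2s^2u].
\]
Except with probability $O(\exp(-cy^{4/3}))$ we have $\|I\|\le\exp(y^{2/3})$.
Take a net of mesh $\exp(-y^{2/3})$ on the unit sphere, with
$\exp O(y^{2/3})$ points. If $H>y$, some point of the net satisfies
$\sqrt{v\cdot Iv}\le y^{-1/2}+\exp(-y^{2/3}/2)$. A union bound gives the
first claim.

Except with probability $Ce^{-cy}$, we have $\|B\|\le2\sqrt d$ on $[0,1/y]$.
This interval then contributes at most $C$ to $Q$. Also
$\int_0^{1/y}B^{-1}B^{-1,\rm T}\dd u\ge1/(4dy)$. The argument leading to
(\ref{sepup}) now bounds the integrand of $Q$ by $Cy$ for $t\ge1/y$. Thus
$Q_0\le Cy$, which gives the second claim.
\end{proof}

Conversely, a short burst of strain produces the state needed in
Lemma~\ref{lemlow}.

\begin{lemma}\label{lemburst}
In each of the cases {\rm(i)--(iii)}, condition (\ref{arrive}) holds with
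probability at least
\[
\exp\Big[-\frac N{2s^2}-\ell\,(|\lambda||a|-\lambda\cdot a)-o(n)\Big].
\]
\end{lemma}

\begin{proof}
Put $v=|\lambda|a/|a|$ and change the law of $\rho$ to that of
\[
\rho(t)=\omega\ln(1+Nt)+vt+w(t),
\]
where $w$ is a standard Brownian motion in ${\frak a}$. The limits below are
in probability under this law. We have $|w(t)|\le K(1+t)^{2/3}$, where $K$
denotes finite random constants depending only on $w$. It follows that
$Nt_1\to\infty$ and $t_1\le(1+o(1))\ell/v_1$.

For $j\ge2$ the logarithmic term decreases $\rho_j$, and $v_j\le qv_1$. So
(\ref{moment}) gives
\[
\langle\Tr\Lambda_\perp(t)\mid\rho\rangle\le
\kappa t\exp[2qv_1t+K(1+t)^{2/3}].
\]
At $t=t_1$ this implies the second part of (\ref{arrive}).

Next, $\Lambda_{11}(t_1)=N\mu(t_1)$ is at least
\[
N\int_0^{t_1}e^{-2\rho_1}\dd t
=\int_0^{t_1}\frac{N\,\dd t}{(1+Nt)^2}\,e^{-2v_1t-2w_1(t)}\to1 .
\]
The limit holds because $N(1+Nt)^{-2}\dd t$ converges to a unit mass at
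$t=0$, and the other factor is bounded and continuous. By (\ref{mu}), the
excess over this lower bound has conditional mean at most
\[
\int_0^\infty\frac{N\,\dd t}{(1+Nt)^2}\;
t\,e^{-2(1-q)v_1t+K(1+t)^{2/3}}\to0 .
\]
So (\ref{arrive}) holds with probability tending to one under the new law.

By Girsanov's formula, the logarithm of the density of the new law on
$\F_{t_1}$ is
\[
\frac12\int_0^{t_1}\Big|\frac{N\omega}{1+Nt}+v-\lambda\Big|^2\dd t+O(\sqrt n)
\le\frac N{2s^2}+\frac{\ell\,|v-\lambda|^2}{2v_1}+o(n).
\]
Here we used that $v=\lambda$ in cases (i) and (iii), while in case (ii)
$\ell=O(n)$ and the cross term is $O(\ln n)$. Finally,
$|v-\lambda|^2/2v_1=|\lambda||a|-\lambda\cdot a$.
\end{proof}

\section{Resulting distribution function}\label{resulting}

With $\gamma(E)$ defined by (\ref{schr}) and $\psi(E)$ by (\ref{psi}), put
\begin{equation}\label{S}
z_E(x)=\Big(\frac{\gamma(E)\,x}{2s^2}\Big)^{1/3},\qquad
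S(x)=\max_{E_-\le E\le E_+}[\,3z_E(x)-\ell\psi(E)\,].
\end{equation}
We write $z_\pm$ for $z_{E_\pm}$.

\begin{theorem}\label{th1}
Let $d\ge3$. If $\Pe\to\infty$ and $x\to\infty$ with $x/\Pe^6\to0$, then
\[
\ln\PP\{\varepsilon>x\}=-(1+o(1))\,S(x).
\]
\end{theorem}

\begin{proof}
Take $n=x^{1/3}$, so that $S$ is of order $n$.

At the times omitted from $A$ in Lemma~\ref{lemup}, the integrand of
(\ref{sepup}) is at most $Ce^{-R/2}e^{-|X|/2}$. Outside a negligible event we
therefore have
\begin{equation}\label{dom}
\varepsilon\le2zQ_0+zH(A+1).
\end{equation}
By Lemma~\ref{lemH} we can fix $K$ so large that $z,H,Q_0\le Kn$ except with
probability $O(e^{-3z_+})$. Then $\varepsilon>x$ implies $zHA\ge x-Cn^2$.
Divide the ranges of $z$ and $H$ into unit intervals, with right ends $i$ and
$j$. By Lemmas~\ref{lemup} and \ref{lemH}, each of the $O(n^2)$ cells
contributes at most
\[
\exp\Big[-i-\frac j{2s^2}-\frac{\gamma(E)(x-Cn^2)}{ij}+\ell\psi(E)+CR\Big].
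\]
The inequality of arithmetic and geometric means gives, for each fixed
$E\in[E_-,E_+]$,
\begin{equation}\label{upper}
\PP\{\varepsilon>x\}\le\exp[-3z_E(x)+\ell\psi(E)+Cx^{2/9}].
\end{equation}
This holds for all large $x$, with no restriction on $x/\Pe^6$.

It suffices to consider sequences along which $n/\ell$ has a limit in
$[0,\infty]$. Choose $E=E_-$ if the limit is zero and $E=E_+$ if it is
infinite. Otherwise let $E$ maximise the limit of $3z_E/\ell-\psi(E)$. In each
case $S=3z_E-\ell\psi(E)+o(n)$, so (\ref{upper}) is the required upper bound.

For the lower bound take
\[
N=2s^2z_E,\qquad T=\frac{\gamma'}\gamma\,z_E=\frac{\partial(3z_E)}{\partial E},
\]
so that $z_ENT/\gamma'=x$. The three alternatives above are the cases
(i), (iii) and (ii) of Sec.~\ref{large}, and $\kappa n\to0$ by hypothesis. We
have $\varepsilon>x$ if $z>z_E/(1-2\delta)$ and the events of
Lemmas~\ref{lemburst} and \ref{lemlow} occur. Hence
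\[
-\ln\PP\{\varepsilon>x\}\le3z_E-ET+
\Big\{\ell(|\lambda||a|-\lambda\cdot a)+\frac{|\ell b-T\lambda|^2}{2T}\Big\}
+O(\delta)n .
\]
In cases (i) and (iii) the term in braces equals $ET$, and
$\ell\psi(E)=o(n)$. In case (ii) it equals $\ell J(\tau)+O(\delta)n$. There
$E$ is also a maximiser over all of $(0,\infty)$, so $\tau=\lim T/\ell$ is a
subgradient of $\psi$ at $E$. Since $J$ is convex, $J(\tau)=E\tau-\psi(E)$.
In all cases the right side is $S+O(\delta)n$, and $\delta$ is arbitrary.
\end{proof}

The function maximised in (\ref{S}) is concave. By (\ref{tauc}), its maximum
is at $E_-$ exactly when $\gamma'z_-/\gamma\le\tau_c\ell$. This means
$x\le x_c$, where
\begin{equation}\label{xc}
x_c=\frac{2(d-1)}d\;\frac{\gamma(E_-)^2}{\gamma'(E_-)^3}
\left(\frac{4\,\ell}{(d-1)(d-2)}\right)^3 .
\end{equation}
This threshold is the limit of validity of the distribution (\ref{limit}),
including its prefactor.

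\begin{theorem}\label{th2}
Let $d\ge3$, $0<\delta<1$ and $\Pe\to\infty$. The ratio
\[
\PP\{\varepsilon>x\}\big/\PP\{\varepsilon_\infty>x\}
\]
tends to $1$ uniformly for $0\le x\le(1-\delta)x_c$. For all
$x\ge(1+\delta)x_c$ it is at most $\exp(-cx^{1/3})$, with $c>0$ depending on
$\delta$, once $\Pe$ is large.
\end{theorem}

\begin{proof}
By (\ref{hold}) with $E=E_-$, we have
$\PP\{A_\infty>y\}\ge e^{-(\gamma(E_-)+o(1))y}$. In (\ref{limit}) require
$z>z_-$, $1/\mu_\infty>2s^2z_-$ and $A_\infty>z_-/\gamma(E_-)$. This gives
\begin{equation}\label{lowinf}
\PP\{\varepsilon_\infty>x\}\ge e^{-(3+o(1))z_-(x)},\qquad x\to\infty .
\end{equation}
At $E=E_-$ the derivative of $3z_E$ is $(x/x_c)^{1/3}$ times the right
derivative of $\ell\psi$. So there is a fixed $E$ slightly above $E_-$ with
$3z_E-\ell\psi(E)\ge3z_-+cx^{1/3}$ for all $x\ge(1+\delta)x_c$. The second
assertion follows from (\ref{upper}) and (\ref{lowinf}). The first is proved
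in Appendix~\ref{appB}.
\end{proof}

The tail thus contains two stretched exponentials:
\begin{equation}\label{two}
-\ln\PP\{\varepsilon>x\}\simeq3\Big(\frac{d\,x}{2(d-1)}\Big)^{1/3}\times
\begin{cases}
\gamma(E_-)^{1/3},&1\ll x\le x_c,\\[2pt]
\gamma(E_+)^{1/3},&(\ln\Pe)^3\ll x\ll\Pe^6 .
\end{cases}
\end{equation}

For $d=3$ the crossover between them is explicit. Here $\lambda=(1,0,-1)$,
$E_-=3/4$ and $E_+=1$. The terms of (\ref{psi}) containing $a$ sum to at most
zero. Those containing $b=(0,b_2,-b_2)$ sum to $b_2-2\sqrt{1-E}\,|b_2|$, with
$|b_2|\le1$. Both maxima are reached at the admissible point $a=\lambda$,
$b=(0,1,-1)$, so that
\[
\psi(E)=1-2\sqrt{1-E},\qquad\tfrac34\le E\le1 .
\]
For $x\ge x_c$ the tail is then given parametrically, with $3/4\le E<1$, by
\[
x=\frac{4\gamma^2\ell^3}{3\gamma'^3(1-E)^{3/2}},\qquad
S=\ell\left[\frac{3\gamma}{\gamma'\sqrt{1-E}}-1+2\sqrt{1-E}\right].
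\]

\section{Discussion}\label{discussion}

The range of validity in Theorem~\ref{th2} is much wider than the estimate
$\ln\Pe$ of \cite{gk}. The transverse axes do reach the pumping scale after a
time of order $\ln\Pe$, as argued there. However, in the optimal fluctuation
the pumping factor $z$ and the inverse squared diffusive scale $1/\mu$ are
each proportional to that time. Their product with it is of order
$(\ln\Pe)^3$.

The constant denoted $\lambda^*$ in \cite{gk} is $2\gamma(E_-)/s^2$. The value
$d^2/(4\max U)$ given there is a strict lower bound for it, because
$E<\gamma\max U$ in (\ref{schr}). It becomes asymptotically exact when
$d\to\infty$ with $U$ fixed. In that limit the two expressions in (\ref{two})
are proportional to $(d^2x)^{1/3}$ and $(d^3x)^{1/3}$.

The power $6$ in Theorem~\ref{th1} cannot be increased. Since
$\det B(t,u)=1$, Minkowski's determinant inequality gives
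$\det\Lambda(t)\ge(2\kappa t)^d$. As $\chi_k$ is bounded, the left side of
(\ref{damp}) is at most $CH\min\{1,(\kappa t)^{-d/2}\}$. For $d\ge3$ it
follows that $Q\le Q_0+CH/\kappa$. By Lemma~\ref{lemH},
$\PP\{\varepsilon>x\}\le C\exp(-c\sqrt{\kappa x})$. When $x\gg\Pe^6$, the
exponent $\sqrt{\kappa x}$ is much larger than $S(x)$.

We have not determined the prefactor of the tail above $x_c$, nor the profile
with which the ratio in Theorem~\ref{th2} falls from one to zero.

\appendix

\section{Two estimates for the triangular process}\label{appA}

Both estimates are conditional on the path $\rho$. By (\ref{rows}), the
quantities $m_i(t)=\langle|B_i(t,u)|^2\mid\rho\rangle$ satisfy
\[
m_i(t)=e^{2(\rho_i(t)-\rho_i(u))}
+2\int_u^te^{2(\rho_i(t)-\rho_i(t'))}\sum_{j>i}m_j(t')\,\dd t' .
\]
Suppose that $\rho_j(t'')-\rho_j(t')\le v(t''-t')+K$ for all $j\ge i$ and
$u\le t'\le t''\le t$, where $v,K\ge0$. Downward induction on the row index
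gives
\begin{equation}\label{moment}
\langle|B_i(t,u)|^2\mid\rho\rangle\le C(1+t-u)^d\,e^{2v(t-u)+2dK}.
\end{equation}

Suppose next that $|\rho|\le r$ on $[0,T]$. For each $\delta>0$ there are
$c,C$, independent of $T$ and of the path, such that
\begin{equation}\label{confine}
\PP\{\|B(t,u)\|\le C\ \hbox{ for }0\le u\le t\le T\mid\rho\}\ge ce^{-\delta T}.
\end{equation}
To prove this, condition also on the rows $j>i$ of $B(t)$, and assume that
they are bounded by a constant. By (\ref{rows}), the increment of
$e^{-\rho_i}B_i(t)$ is then a centred Gaussian process with independent
increments. Its covariance rate is bounded by a constant $V$. Adding an
independent Gaussian process turns it into a Brownian motion of variance $V$.
By Anderson's inequality \cite{anderson}, this addition can only decrease the
probability of a symmetric convex set of paths. The increment therefore stays
in a ball of radius $r_i$ with probability at least $c\exp(-C_dVT/r_i^2)$.
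Choose $r_{d-1},\dots,r_1$ successively so that each exponent is at most
$\delta T/d$. Then $B(t)$ is bounded, and so is its inverse because
$\det B=1$. This proves (\ref{confine}).

\section{Comparison of the tails below the threshold}\label{appB}

We prove the first assertion of Theorem~\ref{th2}. Since
$\varepsilon_\infty>0$ almost surely, by monotonicity it suffices to treat
$x_0\le x\le(1-\delta)x_c$ for each fixed $x_0>0$. In this appendix $n=\ell$,
$R=\ell^{2/3}$, and $\gamma,\gamma'$ are evaluated at $E_-$ unless an argument
is shown.

Call an event {\em irrelevant} if its probability is at most
$e^{-3z_-(x)-c\ell}$. By (\ref{lowinf}), this is
$o(\PP\{\varepsilon_\infty>x\})$ uniformly in our range. The variables $z$,
$H$, $Q_0$ and the integrals of $U$ below have uniform exponential tails, and
$z_-=O(\ell)$. So for large $K$ the event that one of them exceeds $K\ell$ is
irrelevant, and we discard it. We also discard the negligible event that
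$\ln\|B^{\pm1}\|$ exceeds $R$ on $[0,1]$. The hazard rate of $z$ is at most
one, whence
\begin{equation}\label{reg}
\PP\{\varepsilon_\infty>x\pm e^{-c\ell}\}
=(1+o(1))\,\PP\{\varepsilon_\infty>x\}.
\end{equation}

Take $t_0=\delta_0\ell$, with $\delta_0$ so small that the event
$\max_{t\le t_0}\rho_1>\ell/2$ is irrelevant, and discard this event too.
Define
\[
\mu_0=\mu(t_0),\qquad\tilde X=\rho_1-\ell+\tfrac12\ln\mu_0,\qquad
\tilde\varepsilon=\frac z{\mu_0}\int_{t_0}^\infty U(\tilde X)\,\dd t .
\]
We compare $\varepsilon$ with $\tilde\varepsilon$, and then
$\tilde\varepsilon$ with $\varepsilon_\infty$.

\medskip\noindent{\em Regular histories.}
Write $B_\perp(t,u)=e^{-(\rho_1(t)-\rho_1(u))/(d-1)}B'(t,u)$. By (\ref{rows}),
$B'$ is the triangular process in dimension $d-1$ and is independent of
$\rho_1$. Let $\varphi_T(t)$ start at zero and grow with slope $\lambda_1$,
except for a plateau of duration $T$ at height $\ell$. Let $\Omega_T$ be the
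event that, for all $0\le u\le t$,
\[
|\rho_1(t)-\varphi_T(t)|\le\delta_1(\ell+t),\qquad
\ln\|B'(t,u)\|\le\lambda_2'(t-u)+\delta_1(\ell+t).
\]
Let $\Omega$ be the union of the $\Omega_T$ over
$0\le T\le(1-\delta/4)\tau_c\ell$.

Since $\lambda'_2\ge\lambda_1/(d-1)$, on $\Omega_T$ the function $h$ of
(\ref{mu}) satisfies
\[
h(t)\le C(1+t)\exp\Big[2\Big(\lambda_2't-\frac{d\,\varphi_T(t)}{d-1}\Big)
+C\delta_1(\ell+t)\Big].
\]
The expression in round brackets has slope $\lambda_2'$ on the plateau and
slope $-1$ elsewhere. At the end of the plateau it equals
$\lambda_2'T-\ell/\lambda_1\le-\delta\ell/4\lambda_1$. So it is at most $-ct$
for all $t$. Choosing $\delta_1$ small, we get $h(t)\le e^{-ct}$ for $t\ge t_0$
on $\Omega$.

By (\ref{mu}) and (\ref{X}), the drift and the variance rate of $\ln\mu$ are
$O(Hh)$. The exponential martingale inequality shows that on $\Omega$,
outside a negligible event,
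\begin{equation}\label{frozen}
|\ln(\mu(t)/\mu_0)|\le e^{-c\ell}\qquad\hbox{for all }t\ge t_0 .
\end{equation}

Put $Y^2=\Lambda_{11}$ and $\vartheta^2=\Tr\Lambda_\perp/\Lambda_{11}\le Hh$.
Then $\big|\sqrt{k\cdot\Lambda k}-Y|k_1|\big|\le Y\vartheta|k|$. The product
of $\mu(t)$ and the integrand of $2Q$ therefore differs from $U(\ln Y)$ by at
most $CY^3\vartheta$. Both quantities are $O(1/Y)$ when $Y\vartheta\le1$, and
both are $O(1/Y+Y^2\vartheta^3)$ in general. We use these bounds for
$Y\le\vartheta^{-1/4}$, where the difference is $O(\vartheta^{1/4})$. For
larger $Y$ we use (\ref{damp}) and $U(\ln Y)\le C/Y$. Since $1/\mu\le H$, the
integrand of $2Q$ is in both cases
\[
U(\ln Y)/\mu(t)+O(H\vartheta^{1/4}).
\]
By (\ref{frozen}), $\ln Y=\tilde X+O(e^{-c\ell})$. On $\Omega$ we also have
$\int e^{-|\tilde X|}\dd t=O(\ell)$. The times $t\le t_0$ contribute
$O(\ell e^{-\ell})$ to $Q$. Hence, apart from the discarded events,
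\begin{equation}\label{close}
|\varepsilon-\tilde\varepsilon|\le e^{-c\ell}\qquad\hbox{on }\Omega .
\end{equation}

\medskip\noindent{\em Irregular histories.}
Let $\zeta$ be $\F_1$-measurable with $|\zeta|\le CR$. Put
$X=\rho_1-\ell+\zeta$ and $A^\zeta=\int_1^\infty U(X)1_{|X|\le R}\,\dd t$. We
claim that, uniformly for $0\le y\le K\ell$,
\begin{equation}\label{irreg}
\PP\{A^\zeta\ge y\mid\F_1\}\le e^{-\gamma y+CR},\qquad
\PP\{A^\zeta\ge y,\ \Omega_{\gamma'y}^{\,c}\mid\F_1\}\le e^{-\gamma y-c\ell}.
\end{equation}
Let $t_1$ be the first time $t\ge1$ with $|X|\le R$, and let $t_2\ge t_1$ be
the time at which the integral reaches $y$. Optional stopping of (\ref{M})
gives, for fixed $E>0$,
\begin{equation}\label{stop}
\big\langle e^{-(E-E_-)(t_2-t_1)}1_{t_2<\infty}\bigm|\F_{t_1}\big\rangle
\le e^{-\gamma(E)y+CR}.
\end{equation}
With $E=E_-$ this is the first bound. For the second, take
$\delta_2\ll\delta_1$. If $t_2<\infty$, the event $\Omega_{\gamma'y}$ can fail
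only in the following four ways.
\begin{enumerate}
\item The condition on $B'$ fails. For a fixed unit vector $v$ and fixed $u$,
$\ln|B'(t,u)v|$ is a Brownian motion with drift $\lambda_2'$. Take a union
bound over basis vectors and integer $u$, and use the Gaussian tails on unit
intervals. This gives probability $e^{-c\ell}$, independently of $\rho_1$.

\item Before $t_1$ or after $t_2$, the process $\rho_1$ departs from its mean
motion by more than $\delta_2(\ell+t)$. This has probability $e^{-c\ell}$. By
the strong Markov property, this factor multiplies the first bound.

\item $|t_2-t_1-\gamma'y|>\delta_2\ell$. Apply (\ref{stop}) with
$E=E_-\pm p$, where $p>0$ is small and fixed. The probability is at most
$2\exp[-\gamma y-p\delta_2\ell+O(p^2\ell)+CR]$.

\item $t_2-t_1\le C\ell$, and $|X|$ reaches $\delta_2\ell$ between these times.
Pass to the measure defined by (\ref{M}) with $E=E_-$, which extracts the
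factor $e^{-\gamma y+CR}$. The new drift $s^2f'/f$ points towards the origin
for $|X|\ge R$, since $f$ is convex and decaying there. So the driving noise
must have an increment of size $\delta_2\ell-R$ within a time $C\ell$. This
has probability $e^{-c\ell}$.
\end{enumerate}
This proves (\ref{irreg}).

We deduce that $\{\varepsilon>x\}\setminus\Omega$ and
$\{\tilde\varepsilon>x\}\setminus\Omega$ are irrelevant. Each of the two
inequalities implies
\begin{equation}\label{prod}
zHA^\zeta\ge x-C\ell^2
\end{equation}
for a suitable $\zeta$, outside a negligible event. For $\varepsilon$ this
follows from (\ref{dom}), with $\zeta=-\frac12\ln H$. For $\tilde\varepsilon$,
note that $\tilde\varepsilon>x_0$ forces $1/K\ell\le\mu_0\le C\ell^2$. Round
$\frac12\ln\mu_0$ down to a multiple of $1/\ell$, and use
$U(X+u)\le e^{2u}U(X)$ for $u\ge0$. This gives (\ref{prod}) for one of
$O(\ell\ln\ell)$ deterministic values of $\zeta$.

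Divide the ranges of $z,H,A^\zeta$ into unit cells with lower corners
$(i,j,y)$. By Lemma~\ref{lemH} and (\ref{irreg}), a cell has probability at
most $\exp(-i-j/2s^2-\gamma y+CR)$. If the cell meets (\ref{prod}), the
inequality of the means gives
\[
i+j/2s^2+\gamma y\ge3z_-(x)-o(\ell).
\]
If $\gamma'y\le(1-\delta/4)\tau_c\ell$, failure of $\Omega$ costs an extra
factor $e^{-c\ell}$ by (\ref{irreg}). Otherwise $\gamma y\ge z_-(x)+c\ell$,
because $\gamma'z_-/\gamma\le(1-\delta/3)\tau_c\ell$ in our range. The
inequality of the means is then strict by at least $c\ell$. There are only
polynomially many cells and values of $\zeta$, so both events are irrelevant.
Together with (\ref{close}), this places $\PP\{\varepsilon>x\}$ between the
two numbers $\PP\{\tilde\varepsilon>x\pm e^{-c\ell}\}$, up to irrelevant
terms.

\medskip\noindent{\em Passage to the limiting variable.}
We may assume $\mu_0\le C\ell^2$, so that $\tilde X(t_0)\le-\ell/3$. Given
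$\F_{t_0}$, precede the path $\tilde X$ by an independent passage from
$-\infty$ to $\tilde X(t_0)$. The integral of $U$ along the completed path is
a copy of $A_\infty$, independent of $\F_{t_0}$. The added part is at most
$Ce^{-\ell/6}\int e^{-|X|/2}\dd t$, which is below $e^{-c\ell}$ outside a
negligible event. So $\tilde\varepsilon$ can be replaced by $zA_\infty/\mu_0$.

The three factors here are independent. Without changing the law, we may take
$z$ and $A_\infty$ independent of the whole flow. We can then set
$\varepsilon_\infty=zA_\infty/\mu(\infty)$; the limit $\mu(\infty)$ exists by
(\ref{mu}), since $h$ decays exponentially almost surely. On $\Omega_0$ the
two products differ by at most $e^{-c\ell}$, by (\ref{frozen}). Off $\Omega_0$
both are at most $zHA_\infty$. By (\ref{irreg}) with $y=0$, the complement of
$\Omega_0$ has probability at most $e^{-c\ell}$ given $\F_1$. By (\ref{stop}),
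$A_\infty$ obeys the first bound of (\ref{irreg}), up to a negligible event.
The same division into cells shows that $\{zHA_\infty>x-1\}\setminus\Omega_0$
is irrelevant.

Thus $\PP\{\varepsilon>x\}$ lies between the two numbers
$\PP\{\varepsilon_\infty>x\pm e^{-c\ell}\}$, up to irrelevant terms. By
(\ref{reg}), the proof is complete.

\end{document}
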